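# The sharp local central limit theorem for nondivergence form diffusions in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider uniformly elliptic operators $A(x):\nabla^2$ whose coefficients have a finite range of dependence. Armstrong, Fehrman and Lin proved a quenched local central limit theorem with a small, unspecified rate $t^{-\gamma}$, valid above a random scale with almost optimal tails. For $d\ge3$ we prove the optimal rate $t^{-1/2}$ and the optimal tail $\exp(-cR^d)$ simultaneously. For $d=2$ we obtain the rate $\sqrt{(\log t)/t}$. We also prove that smooth averages of the invariant density converge at the optimal rate $r^{-d/2}$ in every dimension. No product structure or spectral gap inequality is assumed.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Let $A$ be a random, uniformly Hölder continuous field of symmetric matrices on $\mathbb R^d$ with $\lambda I\le A\le\Lambda I$. Its law is invariant under $\mathbb Z^d$-translations. The $\sigma$-algebras $\mathcal F(U)$ and $\mathcal F(V)$ generated by $A|_U$ and $A|_V$ are independent whenever $\operatorname{dist}(U,V)\ge1$. These are exactly the assumptions of [AFL].

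Let $P_t$ be the semigroup of $L=A:\nabla^2$, with kernel $P(t,x,y)$. Let $\bar A$ be the homogenized matrix and $\bar P_tf=\Phi_t*f$ the semigroup of $\bar A:\nabla^2$. The invariant density and the limiting mass are
$$m(y)=\lim_{t\to\infty}\int P(t,x,y)\,dx,\qquad c[v_0]=\lim_{t\to\infty}\int P_tv_0=\int v_0\,m .$$
The existence of these limits and the last equality are reproved below. We write $X=\mathcal O_a(K)$ if $\mathbb E\exp((|X|/K)^a)\le2$. We consider initial data with
$$|v_0(x)|\le MR^{-d}e^{-|x|^2/R^2}.\tag{1.1}$$

### 1.2 Previous results

The main theorem of Armstrong, Fehrman and Lin [AFL, Theorem 1.1] says that for each $a<d$ there are $\gamma>0$ and $\mathcal Y=\mathcal O_a(C)$ such that, for $R\ge\mathcal Y$ and $t\ge R^2$,
$$|P_tv_0(x)-c[v_0]\Phi_t(x)|\le CM\,(R^2/t)^{\gamma}\,t^{-d/2}e^{-|x|^2/Ct}.\tag{1.2}$$
Their exponent $\gamma$ is small and not explicit, and it tends to $0$ as $a\to d$. They also obtain small algebraic rates for the Green function, for $c[v_0]-\int v_0$, and for averages of $m$ and $mA$. They leave optimal rates for future work.

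Optimal or nearly optimal exponents are known for other quantities when the environment has a product structure.

- Armstrong and Lin [AL] treat approximate correctors.
- For i.i.d. lattice environments, Guo and Tran [GT2] prove the rate $r^{-d/2}\log r$, with stretched exponential tails, for averages of the invariant density over balls. They also prove rates for the Dirichlet problem, improved in [GST].

See also [DG] for a qualitative local limit theorem on the lattice, [GT1] for heat kernel bounds, and [HM] for algebraic rates with degenerate coefficients. To my knowledge, (1.2) is the best known rate in the local limit theorem, even for product environments.

### 1.3 New results

**Theorem A.** There are $C(d,\lambda,\Lambda)$ and random variables $\mathcal Y\ge1$ and $\mathcal Z_t\ge0$ with
$$\mathcal Y=\mathcal O_d(C),\qquad \mathcal Z_t=0\ \text{ if }d\ge3,\qquad \mathcal Z_t=\mathcal O_2\big(C\sqrt{\log(2+t)}\big)\ \text{ if }d=2,$$
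such that the following hold almost surely.

(i) If $R\ge\mathcal Y$, $v_0$ satisfies (1.1), and $t\ge R^2$, then
$$|P_tv_0(x)-c[v_0]\Phi_t(x)|\le CM\,\frac{R+\mathcal Z_t}{\sqrt t}\;t^{-d/2}e^{-|x|^2/Ct}.$$

(ii) If $y\in[-\frac12,\frac12]^d$ and $t\ge\mathcal Y^2$, then
$$|P(t,x,y)-m(y)\Phi_t(x-y)|\le Cm(y)\,\frac{\mathcal Y+\mathcal Z_t}{\sqrt t}\;t^{-d/2}e^{-|x-y|^2/Ct}.$$

(iii) Let $0<\alpha\le1$, with $\alpha<1$ if $d=2$. If, in the setting of (i), $[v_0]_{C^\alpha(B_R(x))}\le MR^{-d-\alpha}e^{-|x|/R}$ for all $x$, then
$$\Big|c[v_0]-\int v_0\Big|\le CM(\mathcal Y/R)^\alpha .$$

(iv) If $d=2$, then (1.2) also holds for any fixed $\gamma<\frac12$.

In (iii) and (iv), $C$ and $\mathcal Y$ may depend on $\alpha$ and $\gamma$, respectively.

The counterpart of (iii) in [AFL] is stated with a Hölder seminorm on $B_R$ only. Some control outside $B_R$ is needed, since otherwise $v_0$ could follow the sign of $m-1$ there.

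**Theorem B.** Let $\varphi\in C_c^\infty(B_1)$, $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $0<a<2$. There is $C(d,\lambda,\Lambda,\varphi,a)$ such that, for $r\ge1$ and $1\le K\le r^{d/2}$,
$$\mathbb P\Big[\,\Big|\int\varphi_r(m-1)\Big|+\Big|\int\varphi_r(mA-\bar A)\Big|>Kr^{-d/2}\Big]\le C\exp(-K^a/C).$$

Section 8 shows that the rates $t^{-1/2}$, $R^{-\alpha}$ and $r^{-d/2}$, and the exponent $d$ in $\mathcal O_d$, cannot be improved. I do not prove that the factor $\sqrt{\log t}$ is necessary when $d=2$.

### 1.4 Method

The error operator $E_t=P_t-\bar P_t$ satisfies the exact identity
$$E_{2t}=\bar P_tE_t+E_t\bar P_t+E_t^2 .\tag{1.3}$$
We apply it to plane waves. The term $E_t^2$ is almost local and smaller than $E_t$, and the linear terms average it. This improves any algebraic rate to the optimal one, up to logarithms. The logarithms are removed using the fact that the Alexandrov estimate holds with an exponent $p<d$.

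Improving exponents by renormalization is an idea from the divergence form theory of Armstrong, Kuusi and Mourrat [AKM] and Gloria and Otto [GO]. Section 7 adapts the semigroup and commutator strategy of [GO]. Section 6 refines the iteration in time of [AFL]. An exponent $p<d$ is used to reach a different endpoint in [HM].

## 2. Notation and deterministic estimates

Constants $C,c>0$ depend only on $d,\lambda,\Lambda$ and on exponents named in the statement at hand. The symbol $\ell(t)$ denotes $C\log^C(2+t)$, where $C$ may change from line to line. *Dyadic* means in $2^{\mathbb Z}$. Sums over times run over dyadic values unless stated otherwise.

Throughout, $q\ge4d$, and estimates involving $q$ are asserted for all such $q$. Put
$$\hat q=q^{1/d},\qquad\delta_t=\hat q/\sqrt t .$$
We write $\|X\|_q$ for the $L^q(\mathbb P)$ norm. The bound $\|X\|_q\le Kq^{1/a}$ for all $q$ implies $X=\mathcal O_a(CK)$, and conversely up to a constant. For a random field $Z$, put
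$$\|Z\|_q=\sup_x\|Z(x)\|_q,\qquad Z^\circ=Z-\mathbb EZ,\qquad\langle Z\rangle=\int_{[0,1]^d}\mathbb EZ .$$

Let $X_t$ be the diffusion generated by $L$, with quenched law $\mathbf P^x$. We use three published results.

**(KS)** [KS] Nonnegative solutions of $\partial_tu=Lu$ satisfy the scale-invariant parabolic Harnack inequality. There is $\sigma\in(0,\frac14]$ such that a solution in a parabolic cylinder of radius $r$ has parabolic $C^\sigma$ seminorm at most $Cr^{-\sigma}\sup|u|$ on the half-size cylinder.

**(FS)** [FS] There is $p\in(1,d)$ such that, for every ball $B$ of radius $r$ with exit time $\tau_B$, and every $x\in B$,
$$\mathbf E^x\int_0^{\tau_B}|f(X_u)|\,du\le Cr^{2-d/p}\|f\|_{L^p(B)}.$$

**(AS)** ([AS]; see also [AFL, Section 3]) We have $\lambda I\le\bar A\le\Lambda I$. There is $\alpha_0\in(0,1]$ such that, for $h\ge1$, the matrix-valued solution of $L\phi=A-\bar A$ in $B_h$ with zero boundary values satisfies $\mathbb E\sup|\phi|\le Ch^{2-\alpha_0}$.

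The exponents $\sigma,p,\alpha_0$ depend only on $d,\lambda,\Lambda$. The exponential martingale inequality and the comparison principle give
$$\mathbf P^x\Big[\sup_{u\le t}|X_u-x|\ge h\Big]\le2d\,e^{-h^2/(4d\Lambda t)},\tag{2.1}$$
$$P_t\big(e^{-|\cdot-z|^2/b}\big)\le e^{-|\cdot-z|^2/(b+4\Lambda t)}.\tag{2.2}$$
Both also hold for $\bar A$.

Let $\Gamma_t(x)=c_dt^{-d/2}e^{-|x|/\sqrt t}$, normalized to have integral one. Define
$$\mathcal M_tf=(\Gamma_t*|f|^p)^{1/p},\qquad\mathcal M_0f=|f|.$$
By Minkowski's inequality, $\|\mathcal M_tf\|_q\le\|f\|_q$ for every random field $f$.

**Lemma 2.1.** With $B=B_{\sqrt t}(x)$,
$$\sup_B|P_tf|+t^{\sigma/2}[P_tf]_{C^\sigma(B)}\le C\Big(t^{-d/2}\int e^{-|x-y|^2/Ct}|f(y)|^p\,dy\Big)^{1/p}.$$

*Proof.* We may assume that $f\ge0$ is bounded with compact support. Put $S=\sup_z\int_0^{3t}P_uf(z)\,du$. By (2.1), the diffusion started at $z$ leaves $B_{C\sqrt t}(z)$ before time $3t$ with probability at most $\frac12$. So (FS) and the strong Markov property give $S\le Ct^{1-d/(2p)}\|f\|_{L^p}+S/2$.

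Suppose $f$ is supported in $\{j\le|y-x|/\sqrt t<j+1\}$. Stopping at the exit from $B_{j\sqrt t}(x)$ improves the bound at $z=x$ by a factor $Ce^{-cj^2}$. Summing over $j$ bounds $t^{-1}\int_0^{3t}P_uf(x)\,du$ by the right side of the lemma.

By (KS), the left side is at most
$$C\sup_{[t/2,t]\times B_{2\sqrt t}(x)}P_uf\le C\inf_{2t\le u\le3t}P_uf(x).\qquad\square$$

## 3. Concentration

A field $Z$ is *$h$-local* if each $Z(x)$ is $\mathcal F(B_h(x))$-measurable. It is *$s$-quasilocal* if, for each $h\ge\sqrt s$, there is an $h$-local field $Z^h$ with $|Z-Z^h|\le Ce^{-ch/\sqrt s}$. Stationarity is not required.

In this section $0<\beta<d$ and $\underline\beta=\min(\beta,d/2)$. Sums over $\nu$ run over $\{\underline\beta,\beta\}$, and $\nu^*=d/(d-\nu)$. Note that $\|\Gamma_t\|_{L^{\nu^*}}\le Ct^{-\nu/2}$.

**Lemma 3.1.** Let $Z$ be $h$-local, with $h\ge1$ and $\|Z\|_q\le\hat q^\beta$. For deterministic integrable $g$,
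$$\Big\|\int gZ^\circ\Big\|_q\le C\sum_\nu(\hat qh)^\nu\|g\|_{L^{\nu^*}}.\tag{3.1}$$
If $p\beta<d$, then for $u\ge0$,
$$\|\mathcal M_uZ\|_q\le C(1+h\delta_{u+h^2})^\beta.\tag{3.2}$$

*Proof.* We may take $g$ and $Z$ real. Tile $\mathbb R^d$ by cubes $\square_i$ of side $h$. Split them into $4^d$ classes, each consisting of cubes at mutual distance at least $3h$. Write $\int_{\square_i}gZ^\circ=a_iY_i$ with $a_i=\int_{\square_i}|g|$.

Within a class the $Y_i$ are independent and centered, and $Y_i=\mathcal O_{d/\beta}(C)$. Thus $\log\mathbb Ee^{zY_i}$ is at most $Cz^2$ for $|z|\le1$ and at most $C|z|^{\beta^*}$ for $|z|\ge1$. In both cases it is at most $C\sum_\nu|z|^{\nu^*}$. Hölder's inequality gives $\|(a_i)\|_{l^{\nu^*}}\le h^\nu\|g\|_{L^{\nu^*}}$.

Let $S$ be the sum of $a_iY_i$ over one class, and let $b$ be the sum on the right of (3.1). Then $\sum_i(qa_i/b)^{\nu^*}\le q$, so
$$\mathbb E|S/b|^q\le\mathbb Ee^{q|S|/b}\le2e^{Cq}.$$
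This proves (3.1).

For $u\le h^2$, (3.2) follows from $\|\mathcal M_uZ\|_q\le\hat q^\beta$. For $u>h^2$, apply (3.1) to $|Z|^p$ with exponent $p\beta$. This gives $\|\Gamma_u*|Z|^p\|_q\le C(1+h\delta_u)^{p\beta}$. $\square$

**Lemma 3.2.** Let $s\ge1$, and let $Z$ be $s$-quasilocal with $\|Z\|_q\le\ell(s)\delta_s^\beta$.

(a) For deterministic integrable $g$,
$$\Big\|\int gZ^\circ\Big\|_q\le\ell(s)\sum_\nu s^{(\nu-\beta)/2}\,\hat q^\nu\|g\|_{L^{\nu^*}}.$$

(b) Suppose $p\beta<d$. Let $W=g*Z^\circ$, where $g$ is deterministic, $|g|\le\Gamma_t$ and $t\ge s$. Alternatively, let $W=Z^\circ$ and $t=s$. Then for $u\ge0$,
$$\|\mathcal M_uW\|_q\le\ell(s)\sum_\nu s^{(\nu-\beta)/2}\big(t^{-1/2}+\delta_{t+u}\big)^\nu .$$

*Proof.* Take $h_j=2^jC\sqrt s\log(2+s)$ with $C$ large. Put $Z_0=Z^{h_0}$ and $Z_j=Z^{h_j}-Z^{h_{j-1}}$. Then $Z=\sum_jZ_j$, the field $Z_j$ is $h_j$-local, and
$$\|Z_j\|_q\le\ell(s)2^{-3dj}\delta_s^\beta .$$
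Summing (3.1) over $j$ gives (a). Summing (3.2) gives (b) for $W=Z^\circ$.

For $W=g*Z^\circ$, let $g_i$ be the restriction of $g$ to $\{i\le|x|/\sqrt t<i+1\}$. By (3.1),
$$g_i*Z_j^\circ=\ell(s)e^{-i/2}2^{-2dj}s^{-\beta/2}\,V,\qquad\|V\|_q\le\sum_\nu z^\nu,\quad z=\hat q\sqrt{s/t}.$$
The field $V$ is $K\sqrt t$-local, with $K=\ell(s)(i+1)2^j$.

Write $V=V'+V''$ with $V'=V1_{\{|V|\le1\}}$. Then $\|V'\|_q\le Cz^{\underline\beta}$ and $\|V''\|_q\le Cz^\beta$. For the second bound when $z\le1$, use $|V''|\le|V|^{\beta/\underline\beta}$. Applying (3.2) to each part gives
$$\|\mathcal M_uV\|_q\le CK^\beta\sum_\nu s^{\nu/2}\big(t^{-1/2}+\delta_{t+u}\big)^\nu .$$
Now sum over $i$ and $j$. $\square$

## 4. The quenched characteristic function

For $\xi\in\mathbb C^d$, let $e_\xi(x)=e^{i\xi\cdot x}$ and $\bar a=\bar a(\xi)=\xi\cdot\bar A\xi$, without complex conjugation. For an operator $S$, put $S^\xi f=e_{-\xi}S(e_\xi f)$. Define
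$$k_t(x,\xi)=E_t^\xi1(x)=\mathbf E^xe^{i\xi\cdot(X_t-x)}-e^{-t\bar a},\qquad\hat k_t=\frac{k_t}{t|\xi|^2}\quad(\xi\ne0).$$
The field $k_t$ is $\mathbb Z^d$-stationary in $x$. In $\xi$ it is entire and bounded on horizontal strips. Call $\xi$ *$t$-admissible* if $t|\operatorname{Im}\xi|^2\le1$.

Put $\theta=\sigma/(4d+4)$, and fix $\beta_*\in(1,1+\theta]$ with $p\beta_*<d$. Let $\mu=1$ if $d=2$, and $\mu=(1+\beta_*)/2$ if $d\ge3$.

**Theorem 4.1.** For dyadic $T\ge1$ and $T$-admissible $\xi$,
$$|\langle\hat k_T\rangle|\le CT^{-1/2},\qquad\|\hat k_T-\langle\hat k_T\rangle\|_q\le C\delta_T^\mu,\qquad\|\hat k_T\|_q\le C\delta_T .$$

### 4.1 Basic bounds and identities

Let $\xi$ be $t$-admissible and $0<s,\tau\le t$. Then $|e^{-s\bar a}|\le Ce^{-\lambda s|\xi|^2}$, and $\bar P_s^\xi$ is convolution with a kernel bounded by $C\Gamma_s$. For every random field $f$, Lemma 2.1 gives
$$|P_s^\xi f|\le C\mathcal M_sf,\qquad\|(I-\bar P_\tau^\xi)P_s^\xi f\|_q\le C(\tau/s)^{\sigma/2}\|f\|_q .\tag{4.1}$$
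For $\tau\ge s$ the second bound follows from the first. For $\tau<s$, the lemma shows that $w=P_s(e_\xi f)$ satisfies
$$\|w(x+z)-w(x)\|_q\le C|e_\xi(x)|\,(|z|/\sqrt s)^\sigma e^{|z|/\sqrt s}\|f\|_q ,$$
and we integrate against $\Phi_\tau(z)$.

Itô's formula gives
$$k_t(x,\xi)=\int_0^t\Big(\bar a\,e^{-u\bar a}-\mathbf E^x\big[\xi\cdot A(X_u)\xi\;e_\xi(X_u-x)\big]\Big)du.\tag{4.2}$$
Hence $|k_t|\le C\min(1,t|\xi|^2)$. Killing the diffusion in (4.2) when it leaves $B_h(x)$, and using (2.1), shows that $\hat k_t$ is $t$-quasilocal.

If $t=Ns$ with $N\in\mathbb N$, telescoping and (4.1) give
$$k_t=\sum_{j=0}^{N-1}e^{-(N-1-j)s\bar a}P_{js}^\xi k_s,\qquad|\hat k_t|\le\frac CN\sum_{j=0}^{N-1}\mathcal M_{js}\hat k_s .\tag{4.3}$$
We will repeatedly use that $N^{-1}\sum_{j=1}^N(N/j)^{\nu/2}\le C$ for $\nu<2$.

Set $Q_1=E_1$ and $Q_s=E_{s/2}^2$ for dyadic $s\ge2$. Induction on (1.3) gives, for dyadic $T\ge1$,
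$$E_T=\sum_{1\le s\le T}\ \sum_{j=0}^{T/s-1}\bar P_{js}\,Q_s\,\bar P_{T-(j+1)s}.\tag{4.4}$$
With $\kappa_s=Q_s^\xi1$ and $\hat\kappa_s=\kappa_s/(s|\xi|^2)$, it follows that
$$k_T=\sum_{1\le s\le T}\ \sum_{j=0}^{T/s-1}e^{-(T-(j+1)s)\bar a}\,\bar P_{js}^\xi\kappa_s .\tag{4.5}$$
For $s$-admissible $\xi$, the field $\hat\kappa_s$ is bounded by $C$ and is $s$-quasilocal. To see this, start from $\hat\kappa_{2t}=\frac12E_t^\xi\hat k_t$. Replace $\hat k_t$ by its $h/2$-local approximation, and kill both diffusions outside $B_{h/2}(x)$.

Let $H(\beta)$ be the following statement:
$$\|\hat k_t\|_q\le\ell(t)\delta_t^\beta\quad\text{for all dyadic $t$ and all $t$-admissible $\xi$.}$$
The inequality is trivial when $\delta_t\ge c$, and in particular when $t\le1$.

### 4.2 The initial rate

**Lemma 4.2.** $H(\beta_0)$ holds with $\beta_0=\alpha_0/(8p)$.

*Proof.* Assume that $\delta=\delta_t$ is small. If $|\xi|^2>\delta$, then $|\hat k_t|\le C/(t\delta)\le C\delta$. So assume $|\xi|^2\le\delta$. Let $h=\delta^{-1/4}$, and let $s$ be the largest dyadic number not exceeding $h^{2-\alpha_0/(2p)}$.

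Let $Y(x)=h^{-2}\sup|\phi|$, where $\phi$ solves the problem in (AS) in the ball of radius $h$ around the lattice point nearest to $x$. Then $Y$ is $2h$-local, $Y\le C$, and $\mathbb EY\le Ch^{-\alpha_0}$. Itô's formula for $\phi$, stopped on leaving the ball, gives
$$\Big|\mathbf E^x\int_0^s(A-\bar A)(X_u)\,du\Big|\le2h^2Y(x)+Cs^2/h^2 .$$
By (4.2), therefore,
$$|\hat k_s|\le C\big(h^2Y/s+s/h^2+\sqrt s|\xi|\big).$$
Estimate (3.1), with exponent $1$, gives $\|\mathcal M_uY\|_q\le C(h^{-\alpha_0}+h\delta_u)^{1/p}$ for $u>0$. Now use (4.3), bounding the term $j=0$ by a constant:
$$\|\hat k_t\|_q\le C\Big(\frac st+\frac{h^2}s(h^{-\alpha_0}+h\delta)^{1/p}+\frac s{h^2}+\sqrt s|\xi|\Big)\le Ch^{-\alpha_0/(2p)}.\qquad\square$$

### 4.3 The quadratic term

**Lemma 4.3.** Suppose $H(\beta)$ holds with $0<\beta\le1$, and let $0<\beta'\le(1+\theta)\beta$. Then $\|\hat\kappa_s\|_q\le\ell(s)\delta_s^{\beta'}$ for dyadic $s\ge1$ and $s$-admissible $\xi$.

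*Proof.* Since $\hat\kappa_s$ is bounded, we may assume $s=2t$ and $\delta=\delta_t\le1$. Let $\tau=\eta^2t$ with $\eta\in(0,1]$. Telescoping gives
$$k_t=\sum_{u<t}e^{-(t-2u)\bar a}P_u^\xi k_u .$$
By (4.1), and since $\sigma+\beta<2$,
$$\|(I-\bar P_\tau^\xi)\hat k_t\|_q\le\ell(t)\sum_{u<t}(\tau/u)^{\sigma/2}\,\frac ut\,\delta_u^\beta\le\ell(t)\,\eta^\sigma\delta^\beta .$$

The kernel of $E_t\bar P_\tau$ is
$$\mathcal K(x,y)=(2\pi)^{-d}\int_{\mathbb R^d}e_\zeta(x-y)\,k_t(x,\zeta)\,e^{-\tau\bar a(\zeta)}\,d\zeta .$$
By $H(\beta)$, $\|\mathcal K(x,y)\|_{2q}\le\ell(t)\delta^\beta\eta^{-d-2}t^{-d/2}$. By (2.2), $|\mathcal K(x,y)|\le C\eta^{-d}t^{-d/2}e^{-|x-y|^2/(8\Lambda t)}$. Taking the geometric mean of these bounds and using Hölder's inequality in probability,
$$\|E_t^\xi\bar P_\tau^\xi\hat k_t\|_q\le\|\hat k_t\|_{2q}\,\sup_x\int\|\mathcal K(x,y)\|_{2q}\,e^{|x-y|/\sqrt t}\,dy\le\ell(t)\,\eta^{-d-1}\delta^{3\beta/2}.$$
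The operator $E_t^\xi$ is bounded for $\|\cdot\|_q$ by (4.1). Hence
$$\|\hat\kappa_s\|_q\le\ell(t)\,\delta^\beta\big(\eta^\sigma+\eta^{-d-1}\delta^{\beta/2}\big).$$
Choose $\eta=\delta^{\beta/(4d+4)}$. $\square$

### 4.4 The linear terms

**Lemma 4.4.** Let $0<\beta\le\beta_*$. Suppose $\|\hat\kappa_s\|_q\le\ell(s)\delta_s^\beta$ for all dyadic $s\ge1$ and $s$-admissible $\xi$. Then for dyadic $T\ge1$, $T$-admissible $\xi$ and $u\ge0$,
$$\|\mathcal M_u\hat k_T^\circ\|_q\le Cw^{\underline\beta}+\ell(T)w^\beta,\qquad w=T^{-1/2}+\delta_{T+u},\tag{4.6}$$
$$|\mathbb E\hat k_T-\langle\hat k_T\rangle|\le\ell(T)T^{-\beta/2},\tag{4.7}$$
$$|\langle\hat k_T\rangle|\le CT^{-1/2}+\ell(T)T^{-\beta/2}.\tag{4.8}$$

*Proof of (4.6).* Apply Lemma 3.2(b) to each term of (4.5), with $t=\max(j,1)s$. We have $t^{-1/2}+\delta_{t+u}\le w\sqrt{T/t}$. Averaging over $j$ gives
$$\|\mathcal M_u\hat k_T^\circ\|_q\le\sum_{1\le s\le T}\ell(s)\sum_{\nu\in\{\underline\beta,\beta\}}s^{(\nu-\beta)/2}w^\nu .$$
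The sum over $s$ is bounded if $\nu<\beta$, and is at most $\ell(T)$ if $\nu=\beta$.

*Proof of (4.7).* If $|\xi|\ge1$, then $|\hat k_T|\le C/T$, which suffices. Let $|\xi|\le1$. The function $\mathbb E\kappa_s$ is periodic, and
$$|\mathbb E\kappa_s|\le\epsilon_ss|\xi|^2,\qquad\epsilon_s=\ell(s)s^{-\beta/2}.$$
The operator $\bar P_{js}^\xi$ multiplies the Fourier mode $n\in\mathbb Z^d\setminus\{0\}$ by $e^{-js\bar a(\xi+2\pi n)}$. This factor has modulus at most $Ce^{-\lambda j|n|^2}$. So
$$|\bar P_{js}^\xi(\mathbb E\kappa_s-\langle\kappa_s\rangle)|\le Ce^{-cj}\epsilon_ss|\xi|^2,$$
the case $j=0$ being trivial. Sum this in (4.5).

*Proof of (4.8).* Averaging (4.5) gives
$$T^{-1}\langle k_T\rangle=\sum_{1\le s\le T}e^{-(T-s)\bar a}\,s^{-1}\langle\kappa_s\rangle.\tag{4.9}$$
The function $z\mapsto\langle\kappa_s\rangle(z\xi)/(sz^2)$ is holomorphic and bounded by $\epsilon_s|\xi|^2$ on the disc $|z|\le(\sqrt s|\xi|)^{-1}$. Call its value at zero $b_s(\xi)$. Then
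$$|b_s|\le\epsilon_s|\xi|^2,\qquad|s^{-1}\langle\kappa_s\rangle-b_s|\le2\epsilon_s\sqrt s\,|\xi|^3 .$$
The second bound is the Schwarz lemma if $\sqrt s|\xi|\le1$, and is trivial otherwise. Also $|1-e^{-s\bar a}|\le C\sqrt s|\xi|$. For $s\le T/2$ we obtain
$$\big|e^{-(T-s)\bar a}s^{-1}\langle\kappa_s\rangle-e^{-T\bar a}b_s\big|\le C\epsilon_s\sqrt s\,|\xi|^3e^{-\lambda T|\xi|^2/2}\le C\epsilon_s|\xi|^2\sqrt{s/T}.$$
The final bound is also true, trivially, for $s=T$.

By (4.9), $\sum_{1\le s\le T}b_s(\xi)=\lim_{z\to0}\langle k_T\rangle(z\xi)/(Tz^2)$. By Lemma 4.2 this tends to $0$ as $T\to\infty$. Hence $\sum_{1\le s\le T}b_s=-\sum_{s>T}b_s$, and
$$|\langle\hat k_T\rangle|\le C\sum_{s\ge1}\epsilon_s\min\big(1,\sqrt{s/T}\big).$$
This gives (4.8). $\square$

### 4.5 Proof of Theorem 4.1

By Lemmas 4.3 and 4.4 (with $u=0$), $H(\beta)$ implies $H(\min\{1,(1+\theta)\beta\})$. Starting from Lemma 4.2, we reach $H(1)$ in finitely many steps. Then Lemma 4.3 gives
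$$\|\hat\kappa_s\|_q\le\ell(s)\delta_s^{\beta_*}.\tag{4.10}$$
So (4.6)–(4.8) hold with $\beta=\beta_*$. In particular $|\mathbb E\hat k_T|\le CT^{-1/2}$, which proves the first assertion.

For the second assertion we may assume $\delta=\delta_T\le1$. Note that $\mu\le\min(\beta_*,d/2)$ and $\mu<\beta_*$.

If $T\le\delta^{-4}$, then $\ell(T)\delta^{\beta_*}\le C\delta^\mu$, and (4.6) and (4.7) give the claim.

If $T>\delta^{-4}$, let $s$ be the largest dyadic number not exceeding $\delta^{-4}$, and let $N=T/s$. Then $|\mathbb E\hat k_s|\le C\delta^2$ and
$$s^{-1/2}+\delta_{(j+1)s}\le C\delta\sqrt{N/(j+1)}\qquad(0\le j<N).$$
Insert (4.6), at time $s$ and with $u=js$, into (4.3). This gives
$$\|\hat k_T\|_q\le C\delta^2+C\delta^{\min(\beta_*,d/2)}+\ell(s)\delta^{\beta_*}\le C\delta^\mu .$$
The second assertion follows. The third follows from the first two and $|\hat k_T|\le C$. $\square$

## 5. Gaussian estimates and the minimal scale

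Let $G_t(x)=t^{-d/2}e^{-|x|^2/(C_*t)}$, where $C_*\ge1+20d\Lambda$ is fixed in the proof of Lemma 5.2. Define
$$|f|_t=\sup|f|/G_t,\qquad\|f\|_{(t)}=|f|_t+t^{(d+\sigma)/2}[f]_{C^\sigma(\mathbb R^d)} .$$
By (2.2) and (KS),
$$|P_uf|_{2t}\le C|f|_t\quad(0\le u\le t),\qquad\|P_tf\|_{(2t)}\le C|f|_t.\tag{5.1}$$
For dyadic $T\ge1$, define the random variables
$$\mathcal D_T=\sup_{0<t\le T}\|E_t\Phi_T\|_{(2T)},\qquad\mathcal N_T=\sup_{\|f\|_{(T)}\le1}|E_Tf|_{2T},$$
$$I_T=\int E_T\Phi_T,\qquad J_T=\int x\,E_T\Phi_T(x)\,dx .$$

**Lemma 5.1.** Let $Y$ be a random field with $0\le Y\le Ce^{-|x|^2/b}$, $[Y]_{C^\sigma(\mathbb R^d)}\le C$ and $\|Y\|_q\le\epsilon$. Then
$$\Big\|\sup_xe^{3|x|^2/(4b)}Y(x)\Big\|_q\le C_b\,\epsilon^{\sigma/(8d+8\sigma)} .$$

*Proof.* The geometric mean of the two bounds on $\|Y(x)\|_q$ gives $\|\int Y\|_q\le C_b\epsilon^{1/2}$. Hölder continuity gives $\sup Y\le C(\int Y)^{\sigma/(d+\sigma)}$. Finally, $e^{3|x|^2/(4b)}Y(x)\le C(\sup Y)^{1/4}$. $\square$

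**Lemma 5.2.** There is $\theta_1>0$ such that
$$\|\mathcal D_T\|_q\le C(T^{-1/2}+\delta_T^\mu),\qquad\|I_T\|_q+T^{-1/2}\|J_T\|_q\le C\delta_T^\mu,\qquad\|\mathcal N_T\|_q\le C\delta_T^{\theta_1}.$$
Moreover $|\mathbb EJ_T|\le\ell(T)T^{(1-\beta_*)/2}$.

*Proof.* For any $\eta\in\mathbb R^d$, Fourier inversion and a shift of contour give
$$E_s\Phi_\tau(x)=(2\pi)^{-d}\int_{\mathbb R^d+i\eta}e_\xi(x)\,k_s(x,\xi)\,e^{-\tau\bar a(\xi)}\,d\xi.\tag{5.2}$$

*Step 1: $I_T$ and $J_T$.* Take $s=\tau=T$. Replacing $k_T$ by $\langle k_T\rangle$ in (5.2) produces an exponentially decaying function whose Fourier transform is $O(|\xi|^2)$. Its zeroth and first moments vanish.

For the remaining part, take $\eta=x/(|x|\sqrt T)$. By Theorem 4.1, its $L^q(\mathbb P)$ norm at $x$ is at most $C\delta_T^\mu\Gamma_T(x)$. By (4.7), its expectation has modulus at most $\ell(T)T^{-\beta_*/2}\Gamma_T(x)$. Integrate these bounds against $1$ and $|x|$.

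*Step 2: $\mathcal D_T$.* Put $\varepsilon_s=s^{-1/2}+\delta_s^\mu$. For all dyadic $s$ and all $\xi\in\mathbb C^d$,
$$\|k_s\|_q\le Cs|\xi|^2\varepsilon_s\,e^{Cs|\operatorname{Im}\xi|^2}.\tag{5.3}$$
For $s$-admissible $\xi$ this is Theorem 4.1, or is trivial if $s<1$. Otherwise, let $s'$ be the largest dyadic time for which $\xi$ is admissible. Then $N=s/s'\le2s|\operatorname{Im}\xi|^2$. The identity in (4.3), with $P^\xi_{js'}=(P^\xi_{s'})^j$, gives $\|k_s\|_q\le NC^N\|k_{s'}\|_q$. Since $\varepsilon_{s'}\le N\varepsilon_s$, (5.3) follows.

For dyadic $s\le T$, let $\Theta_s=\sup_{T\le\tau\le2T}|E_s\Phi_\tau|$. In (5.2) take $\eta=x/(CT)$ with $C$ large, and put the supremum inside the integral. By (5.3),
$$\Theta_s(x)=T^{-d/2}e^{-|x|^2/(C_1T)}\,\widetilde\Theta_s(x),\qquad\|\widetilde\Theta_s\|_q\le C(s/T)\varepsilon_s .$$
By Jensen's inequality, Lemma 2.1 holds with $4d$ in place of $p$. Therefore
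$$P_{s/2}\Theta_s(x)\le C(T/s)^{1/8}\,Y_s\,T^{-d/2}e^{-|x|^2/(C_2T)},\qquad Y_s=\Big(\int\Gamma_T\widetilde\Theta_s^{4d}\Big)^{1/(4d)} .$$
Since $q\ge4d$, we have $\|Y_s\|_q\le C(s/T)\varepsilon_s$. The constant $C_2$ does not depend on $C_*$, and we fix $C_*\ge C_2$.

Given $0<t\le T$, partition $(0,t)$ into intervals with endpoints $u$ and $u+s$, where $s\le u$ is dyadic and each length occurs at most twice. To do this, use the intervals $(s,2s]$ up to the largest dyadic $t'\le t$, and then the binary expansion of $t-t'$. Telescoping gives
$$E_t\Phi_T=\sum P_{u-s/2}\,P_{s/2}\,E_s\Phi_{T+t-u-s}.$$
Apply (2.2) and (KS) to $P_{u-s/2}$. The Hölder seminorm costs a factor $(T/s)^{\sigma/2}\le(T/s)^{1/8}$. Hence $\mathcal D_T\le C\sum_{s\le T}(T/s)^{1/4}Y_s$. Since $\mu<3/2$, we get $\|\mathcal D_T\|_q\le C\varepsilon_T$.

*Step 3: $\mathcal N_T$.* Since $\mathcal N_T\le C$, assume $\delta_T\le1$. Let
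$$Y(x)=T^{d/2}\sup_{\|f\|_{(T)}\le1}|E_Tf(\sqrt Tx)| .$$
By (2.2) and (KS), $Y$ satisfies the deterministic hypotheses of Lemma 5.1 with $b=3C_*/2$. For $\tau=\epsilon^2T$,
$$|E_Tf(x)|\le2\|f-\bar P_\tau f\|_{L^\infty}+\|f\|_{L^1}\int_{\mathbb R^d}|k_T(x,\xi)|e^{-\tau\bar a}\,d\xi .$$
So $\|Y\|_q\le C(\epsilon^\sigma+\epsilon^{-d-2}\delta_T)$. Take $\epsilon=\delta_T^{1/(d+3)}$ and apply Lemma 5.1. $\square$

Fix a small $\omega>0$ with $2\omega<\theta_1$, and with $1+\omega<\mu$ if $d\ge3$. Put $\nu_0=1+\omega$ if $d\ge3$, and $\nu_0=1-\omega$ if $d=2$. Constants may now depend on $\omega$.

**Lemma 5.3.** There is a random variable $\mathcal X\ge4d$ with $\mathcal X=\mathcal O_d(C)$ such that, for all dyadic $t\ge\mathcal X^2$ and with $\rho_t=\mathcal X/\sqrt t$,
$$\mathcal N_t\le C\rho_t^{2\omega},\qquad\mathcal D_t\le C\rho_t^{\min(1,\nu_0)},\qquad|I_t|+t^{-1/2}|J_t|\le C\rho_t^{\nu_0}.$$

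*Proof.* Suppose $\|Y_t\|_q\le C(a_t+\delta_t^\nu)$ with $a_t$ deterministic, and let $0<\nu'<\nu$. For an integer $n\ge4d$ and $t\ge n^2$, choose $q$ so that $\hat q=n(\sqrt t/n)^{1-\nu'/\nu}$. Markov's inequality gives
$$\mathbb P\big[|Y_t|>eC\big(a_t+(n/\sqrt t)^{\nu'}\big)\big]\le e^{-q}.$$
The sum of these probabilities over dyadic $t\ge n^2$ is at most $Ce^{-n^d}$.

Apply this to the variables of Lemma 5.2, with $(\nu,\nu')=(\theta_1,2\omega)$ or $(\mu,\nu_0)$. Let $\mathcal X$ be the least $n$ for which none of the corresponding events occurs. $\square$

When $d=2$, the bounds on $J_t$ are not summable. The next lemma gives cancellation between scales.

**Lemma 5.4.** If $d=2$, then $S_T=\sum_{1\le t<T}J_t$ satisfies $\|S_T\|_q\le C\sqrt{q\log(2+T)}$.

*Proof.* By (5.1), $|J_t|\le C\sqrt t$. So the terms with $t\le q$ contribute at most $C\sqrt q$, and we may assume $T>q$.

Let $t_1$ be the least dyadic number above $q\log^Kq$, where $K$ is chosen below. There are at most $C_K\log\log q\le C_K\sqrt{\log T}$ terms with $q<t<t_1$. Each has norm at most $C\sqrt q$. Also $\sum_t|\mathbb EJ_t|\le C$.

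It remains to bound the centered sum over $t_1\le t<T$. Since $\bar P_u$ preserves first moments, (4.4) gives
$$\sum_{t_1\le t<T}J_t=\sum_{1\le s<T}\int W_s,\qquad W_s(x)=x\sum_{\tau\in s\mathbb N\cap[s_1,T)}Q_s\Phi_\tau(x),\qquad s_1=\max(s,t_1).$$
Use the analogue of (5.2) for $Q_s$, with $\eta=x/(|x|\sqrt\tau)$. It expresses $W_s(x)$ as the integral of $\hat\kappa_s(x,\xi)$ against a deterministic measure on $s$-admissible $\xi$. The total variation of this measure is at most
$$C|x|\sum_{\tau\in s\mathbb N\cap[s_1,T)}s\tau^{-2}e^{-|x|/\sqrt\tau}\le g_s(x):=\frac{Ce^{-|x|/(2\sqrt T)}}{|x|+\sqrt{s_1}} .$$
Thus $W_s/g_s$ is $s$-quasilocal and satisfies the bound (4.10). We have
$$\|g_s\|_{L^2}\le C\sqrt{\log T},\qquad\|g_s\|_{L^{2/(2-\beta_*)}}\le Cs_1^{(1-\beta_*)/2}.$$
Lemma 3.2(a) now gives
$$\sum_s\Big\|\int W_s^\circ\Big\|_q\le C\sqrt{q\log T}+\sqrt q\;\ell(t_1)\,(q/t_1)^{(\beta_*-1)/2}.$$
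The function $\ell$ here does not depend on $K$. For $K$ large, the last term is at most $C\sqrt q$. $\square$

## 6. Proof of Theorem A

We first record a property of the homogenized semigroup. For dyadic $s\le T$,
$$\Big|\bar P_{T-s}F-\Phi_T\int F+\nabla\Phi_T\cdot\int yF(y)\,dy\Big|_T\le C\,\frac sT\,|F|_s .\tag{6.1}$$
This is trivial for $s=T$. For $s\le T/2$, Taylor's formula bounds $|\Phi_{T-s}(x-y)-\Phi_T(x)+y\cdot\nabla\Phi_T(x)|$ by
$$C\,\frac{s+|y|^2}{T^{1+d/2}}\sup_{0\le\vartheta\le1}e^{-|x-\vartheta y|^2/(5\Lambda T)}\le C\,\frac{s+|y|^2}T\,G_T(x)\,e^{2|y|^2/(3C_*s)} .$$
Here we used $5\Lambda T+\frac32C_*s\le C_*T$. Integrating against $G_s(y)$ proves (6.1). In particular,
$$\Big|\bar P_{T-s}F-\Phi_T\int F\Big|_T\le C\sqrt{s/T}\,|F|_s,\qquad|\bar P_{T-s}F|_T\le C|F|_s .\tag{6.2}$$

**Lemma 6.1.** Let $t_0\ge\mathcal X^2$ be dyadic and $\|f\|_{(t_0)}\le1$. Put $\rho=\rho_{t_0}$, $v_t=P_{t-t_0}f$ and $c_t=\int v_t$. Then $c_t$ has a limit $c_\infty$ along dyadic times, and the following hold for dyadic $T\ge t_0$.

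(a) $\|v_T\|_{(T)}\le C$ and $|c_\infty-c_T|\le C\rho_T^{2\omega}$.

(b) For $T\le u\le2T$,
$$\sqrt T\,|v_u-c_\infty\Phi_u|_{2T}\le C\sqrt{t_0}+C\Big|\sum_{t_0\le t<T}J_t\Big|+C\sqrt T\sum_{t\ge t_0}\min(t/T,1)\,\mathcal D_t .$$

(c) If $f$ is a multiple of $\Phi_{t_0}$, then $|c_\infty-c_{t_0}|\le C\rho^{\nu_0}$.

*Proof.* Put $F_t=E_tv_t$. Since $v_{2t}=\bar P_tv_t+F_t$,
$$v_T=\bar P_{T-t_0}f+\sum_{t_0\le t<T}\bar P_{T-2t}F_t,\qquad c_{2t}-c_t=\int F_t .$$
By (5.1) and (6.2),
$$\|v_{2T}\|_{(2T)}\le C+C\sum_{t_0\le t<T}\mathcal N_t\|v_t\|_{(t)} .$$
We have $\sum_{t\ge T}\mathcal N_t\le C\rho_T^{2\omega}$. So the discrete Gronwall inequality gives (a).

Let $w_t=v_t-c_t\Phi_t$, which has integral zero. Then $F_t=c_tE_t\Phi_t+E_tw_t$, and
$$w_T=\bar P_{T-t_0}w_{t_0}+\sum_{t_0\le t<T}\Big(\bar P_{T-2t}F_t-\Phi_T\int F_t\Big).\tag{6.3}$$
Also $w_{2T}=g-\Phi_{2T}\int g$, where $g=P_Tw_T+c_TE_T\Phi_T$. Hence $\|w_{2T}\|_{(2T)}\le C|w_T|_T+C\mathcal D_T$. With (6.2) this gives
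$$\|w_{2T}\|_{(2T)}\le C\sqrt{t_0/T}\,\|w_{t_0}\|_{(t_0)}+C\sum_{t_0\le t\le T}\sqrt{t/T}\,\big(\mathcal D_t+\mathcal N_t\|w_t\|_{(t)}\big).$$
Put $b=\|w_{t_0}\|_{(t_0)}+\rho^{1-\omega}\le C$. Since $\mathcal D_t\le C\rho_t^{1-\omega}$, Gronwall's inequality gives
$$(t/t_0)^{(1-\omega)/2}\|w_t\|_{(t)}\le Cb .$$
Together with (a), this shows that
$$F_t=c_\infty E_t\Phi_t+F_t',\qquad|F_t'|_{2t}\le Cb\,\rho^{2\omega}(t_0/t)^{(1+\omega)/2}.\tag{6.4}$$

In case (c) we have $w_{t_0}=0$, so $b=\rho^{1-\omega}$. Summing the integrals of (6.4) and using the bound on $I_t$ proves (c).

For (b), write
$$v_T-c_\infty\Phi_T=w_T-\Phi_T\sum_{t\ge T}\int F_t$$
and insert (6.3) and (6.4). By (6.2), the terms involving $w_{t_0}$ and $F_t'$ contribute at most $C\sqrt{t_0/T}$ to $|\cdot|_T$. For the terms $E_t\Phi_t$, use (6.1) when $t<T$, and $|I_t|\le C\mathcal D_t$ when $t\ge T$. This bounds $\sqrt T|v_T-c_\infty\Phi_T|_T$ as required. Finally,
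$$v_u-c_\infty\Phi_u=P_{u-T}(v_T-c_\infty\Phi_T)+c_\infty E_{u-T}\Phi_T,$$
and (5.1) completes the proof. $\square$

### Proof of (i) and (iv)

If $d\ge3$, Lemma 5.3 gives $|J_t|\le C\mathcal X\rho_t^\omega$ and $\mathcal D_t\le C\mathcal X/\sqrt t$. So the right side of Lemma 6.1(b) is at most $C\sqrt{t_0}$.

If $d=2$, define, for dyadic $T\ge1$ and $T\le u<2T$,
$$\mathcal Z_u=|S_T|+\sqrt T\sum_{t\ge1}\min(t/T,1)\,\mathcal D_t .$$
Lemmas 5.2 and 5.4 give $\mathcal Z_u=\mathcal O_2(C\sqrt{\log(2+u)})$. Since $|S_{t_0}|\le C\sqrt{t_0}$, the right side of (b) is at most $C(\sqrt{t_0}+\mathcal Z_u)$. By Lemma 5.3 it is also at most $C\sqrt T(t_0/T)^{(1-\omega)/2}$. In particular, in every dimension $c_t\to c_\infty$ along all times.

Now let $v_0$ satisfy (1.1) with $R\ge\mathcal X$, and take the dyadic $t_0\in[R^2,2R^2)$. By (2.2) and (KS), $\|P_{t_0}v_0\|_{(t_0)}\le CM$. Lemma 6.1 gives $|c[v_0]|\le CM$. It also gives (i) and (iv) for $t\ge t_0$, where for (iv) we take $\omega\le1-2\gamma$. For $R^2\le t\le t_0$, both follow from (2.2).

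### Proof of (ii)

The first step is a standard Harnack argument; compare [E]. Let $K$ be a large constant. Choose a dyadic $t_0=R^2$ with $K\mathcal X\le R<2K\mathcal X$. Put $u=P(\cdot,\cdot,y)$ and $M=R^du(2t_0,y)$.

Extended by zero to $t\le0$, the function $u$ is a nonnegative solution away from $(0,y)$. Harnack chains of bounded length give $u\le CMR^{-d}$ on $(0,t_0]\times\partial B_R(y)$ and on $[t_0/2,t_0]\times B_R(y)$. For $x\notin B_R(y)$, stop the diffusion when it hits that ball and use (2.1). We obtain
$$u(t,x)\le CMR^{-d}e^{-|x|^2/(8d\Lambda R^2)}\qquad(t_0/2\le t\le t_0).$$
By (KS), $\|u(t_0,\cdot)\|_{(t_0)}\le CM$. So Lemma 6.1 applies, and the limiting mass is $m(y)$.

Next we show that $M\le Cm(y)$. Harnack's inequality gives $u(4t_0,\cdot)\ge cM\psi$, where $\psi=R^{-d}(1-|x|/R)_+$. By Lemma 6.1(a), the limiting mass of $\psi$ is at least $\int\psi-CK^{-2\omega}$. For $K$ large this is at least $c$. Hence $m(y)\ge cM$.

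Finally, $|\Phi_t(\cdot-y)-\Phi_t|_t\le Ct^{-1/2}$. This proves (ii) for any $\mathcal Y\ge2K\mathcal X$.

This argument and stationarity show that $\int P(t,x,y)\,dx/m(y)\to1$ locally uniformly in $y$. Hence $c[v_0]=\int v_0m$ for bounded, compactly supported $v_0$. For general $v_0\ge0$ as in (1.1), the tail $v_01_{\{|x|>n\}}$ satisfies (1.1) with radius $2R$ and an amplitude tending to $0$. The formula follows by monotone convergence, and then for signed $v_0$ by linearity.

### Proof of (iii)

Choose $\omega$ so that $\nu_0>\alpha$. Let $\mathcal X(y)$ be the variable $\mathcal X$ for the environment $A(\cdot+y)$, which satisfies the same assumptions. Put
$$\mathcal X_*^d=\sup_{T\ge1}\int\Gamma_T(y)\,\mathcal X(y)^d\,dy .$$
Wiener's maximal ergodic inequality gives $\|\mathcal X_*^d\|_q\le Cq$. So $\mathcal X_*=\mathcal O_d(C)$. We set $\mathcal Y=\max(2K\mathcal X,\mathcal X_*)$.

For dyadic $s$, put $n_s=\bar P_sm-1$ and $z_s(y)=\mathcal X(y)/\sqrt s$. Where $z_s\le1$, Lemma 6.1(c) gives $|n_s|\le Cz_s^{\nu_0}$. Where $z_s>1$, use $n_s\ge-1$ and $\Phi_s\le(s'/s)^{d/2}\Phi_{s'}$, with $s'$ the least dyadic number above $\mathcal X(y)^2$. Almost everywhere, we obtain
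$$n_s^-\le C\min(1,z_s^{\nu_0}),\qquad|n_s|\le C(z_s^\alpha+z_s^d).\tag{6.5}$$

Take the dyadic $T\in[R^2,2R^2)$. We have
$$v_0=\bar P_Tv_0+\sum_{s<T}\bar P_s(v_0-\bar P_sv_0),\qquad|v_0-\bar P_sv_0|\le CM(s/T)^{\alpha/2}\,\Gamma_T .$$
Therefore
$$\Big|\int v_0(m-1)\Big|\le CM\sum_{s\le T}(s/T)^{\alpha/2}\int\Gamma_T|n_s| .$$
For $s\le T$, the function $\bar P_s\Gamma_T$ is comparable to $\Gamma_T$. Also $|n_s|=n_s+2n_s^-$ and $\int(\bar P_T\Gamma_T)n_s=\int(\bar P_s\Gamma_T)n_T$. Hence
$$\int\Gamma_T|n_s|\le C\int\Gamma_T\,(|n_T|+n_s^-).$$
By (6.5) and $\nu_0>\alpha$, we have $\sum_s(s/T)^{\alpha/2}n_s^-\le Cz_T^\alpha$. So, for $R\ge\mathcal Y$,
$$\Big|\int v_0(m-1)\Big|\le CM\int\Gamma_T\,(z_T^\alpha+z_T^d)\le CM(\mathcal Y/R)^\alpha .$$
This completes the proof of Theorem A. $\square$

## 7. Proof of Theorem B

In this section times need not be dyadic. Put
$$m_t(y)=\int P(t,x,y)\,dx,\qquad\Xi_t=(A-\bar A)m_t .$$
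Then $\int m_{t+s}f=\int m_tP_sf$. By stationarity, $\langle m_t\rangle=1$ and $\langle\Xi_t\rangle=\langle P_t(A-\bar A)\rangle$. Define
$$U_q(t)=\sup_{t\le t'\le2t}\big\|\Gamma_t*|m_{t'}-m_t|\big\|_q,\qquad V_q(t)=\sup_{0<u\le2t}\ \sup_g\Big\|\int g\,\Xi_u^\circ\Big\|_q .$$
Here $g$ ranges over deterministic functions with $|g|+\sqrt t|\nabla g|\le\Gamma_t(\cdot-z)$ for some $z$. Both quantities are at most $C$, because $P_u\Gamma_t(\cdot-z)\le C\Gamma_t(\cdot-z)$ for $u\le2t$.

**Step 1: $V$ controls $U$.** Let $t\ge1$ and $u\le2t$. Let $f$ be deterministic, with $t^{j/2}|\nabla^jf|\le\Gamma_t(\cdot-z)$ for $0\le j\le d+3$. We claim that
$$\Big\|\int(m_u-1)f\Big\|_q\le CV_q(t)+Ct^{-d/2}.\tag{7.1}$$
The centered part is bounded using Duhamel's formula,
$$\int(m_u-1)f=\int_0^u\!\int\Xi_v:\nabla^2\bar P_{u-v}f\;dv .$$
For the mean, note that $\mathbb Em_u$ is periodic and nonnegative, with average one. So the mean has modulus at most $\sum_{n\ne0}|\int fe_{2\pi n}|\le C\|\nabla^{d+1}f\|_{L^1}$. This proves (7.1).

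Now let $|f|\le\Gamma_t(\cdot-z)$ and $t\le t'\le2t$. With $w=m_{t'-t/2}-m_{t/2}$ and $\eta\in(0,1)$,
$$\int(m_{t'}-m_t)f=\int w\,(I-\bar P_{\eta t})P_{t/2}f+\int(\bar P_{\eta t}w)\,P_{t/2}f .$$
By (KS), $|(I-\bar P_{\eta t})P_{t/2}f|\le C\eta^{\sigma/2}\Gamma_t(\cdot-z)$. Take the supremum over $f$, and apply (7.1) to translates of $\Phi_{\eta t}$. This gives
$$U_q(t)\le C\eta^{\sigma/2}\big(U_q(t/2)+U_q(t)\big)+C_\eta\big(V_q(t)+t^{-d/2}\big).$$
Fixing $\eta$ small, we obtain
$$U_q(t)\le2^{-d}U_q(t/2)+CV_q(t)+Ct^{-d/2}\qquad(t\ge1).\tag{7.2}$$

**Step 2: the factor $A-\bar A$ gains a power.** Let $s\ge1$. Let $\chi$ be deterministic and supported in $B_{\sqrt s}(y)$, with $|\chi|+\sqrt s|\nabla\chi|\le s^{-d/2}$. We claim that, for some $\theta_2\in(0,1)$,
$$\Big\|\int\chi\,(\Xi_{2s}-\Xi_s)\Big\|_q\le C\delta_s^{\theta_2}\big(U_{2q}(s/2)+U_{2q}(s)\big).\tag{7.3}$$

Put $\mathcal A_\tau=\tau^{-1}\int_0^\tau P_v(A-\bar A)\,dv$. Letting $\xi\to0$ in (4.2) and using Theorem 4.1 gives $\|\mathcal A_\tau\|_q\le C\delta_\tau$ for dyadic $\tau$.

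Let $F=P_{s/2}(\chi(A-\bar A))$. For $v\le\tau\le s$, (KS) and the Lipschitz bound on $\chi$ give
$$|P_vF-F|+\big|P_v(\chi(A-\bar A))-\chi P_v(A-\bar A)\big|\le Cs^{-d/2}(\tau/s)^{\sigma/2}.$$
Averaging over $v\in(0,\tau)$ yields
$$|F|\le|P_{s/2}(\chi\mathcal A_\tau)|+Cs^{-d/2}(\tau/s)^{\sigma/2}.$$
If $\delta_s\le1$, take the largest dyadic $\tau\le s\delta_s$. Lemma 2.1 then gives $s^{d/2}\|F\|_q\le C\delta_s^{\sigma/2}$. This bound is trivial if $\delta_s>1$.

By (2.2) and (KS), Lemma 5.1 applies to $s^{d/2}|F(y+\sqrt s\,\cdot)|$. It gives $|F|\le\Upsilon\,\Gamma_s(\cdot-y)$ with $\|\Upsilon\|_q\le C\delta_s^{\theta_2}$. The integral in (7.3) equals $\int(m_{3s/2}-m_{s/2})F$. So (7.3) follows from Hölder's inequality.

**Step 3: improving the exponent.** Suppose $U_q(t)\le\ell(t)\delta_t^\nu$ for all $t$ and $q$, where $0\le\nu\le d/2$. This is true for $\nu=0$. Put $\beta=\nu+\theta_2<d$.

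Take $t\ge1$, and $g,z,u$ as in the definition of $V_q(t)$. Write
$$\Xi_u=\Xi_{u_0}+\sum_s(\Xi_{2s}-\Xi_s),$$
where $s$ runs over $\{u/2,u/4,\dots\}\cap[1,\infty)$ and $u_0<2$. Let $\psi_s$ be a standard mollifier supported in $B_{\sqrt s}$, and put $\chi_y=g\,\psi_s(\cdot-y)/\Gamma_t(y-z)$. Then
$$\int g\,(\Xi_{2s}-\Xi_s)=\int\Gamma_t(y-z)Z_s(y)\,dy,$$
where
$$Z_s(y)=\int\chi_y(\Xi_{2s}-\Xi_s)=\int(P_{2s}-P_s)\big(\chi_y(A-\bar A)\big)(x)\,dx .$$
Since $s\le t$, Step 2 applies to $\chi_y/C$. It gives $\|Z_s\|_q\le\ell(s)\delta_s^\beta$.

The field $Z_s$ is $s$-quasilocal. To see this, restrict the last integral to $x\in B_{h/2}(y)$, kill the diffusion outside $B_{h/2}(x)$, and use (2.1) and (2.2). In the same way, $\Xi_{u_0}$ gives a bounded $1$-quasilocal field.

Apply Lemma 3.2(a), sum over $s$, and then iterate (7.2). We get
$$U_q(t)+V_q(t)\le C\delta_t^{\min(\beta,d/2)}+\ell(t)\delta_t^\beta .$$
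Since $U_q\le C$, the hypothesis now holds with $\min(\nu+\theta_2,d/2)$ in place of $\nu$. After finitely many steps, the last display holds with $\beta=d/2+\theta_2$.

We may assume that $a$ is so close to $2$ that $d/2<d/a\le\beta$. Using boundedness once more,
$$U_q(t)+V_q(t)\le C\delta_t^{d/2}+\ell(t)\delta_t^{d/a}\le Cq^{1/a}t^{-d/4}.\tag{7.4}$$

**Step 4: conclusion.** For $t\le t'\le2t$ we have $|\langle\Xi_{t'}\rangle-\langle\Xi_t\rangle|\le CU_{4d}(t)\le Ct^{-d/4}$. So $\langle\Xi_t\rangle$ converges at rate $t^{-d/4}$. Its time averages $\langle\mathcal A_\tau\rangle$ tend to $0$ along dyadic $\tau$. Hence $|\langle\Xi_t\rangle|\le Ct^{-d/4}$.

Take $t=r^2$. Expanding the periodic function $\mathbb E\Xi_t$ as in Step 1 gives $|\int\varphi_r\mathbb E\Xi_t|\le Cr^{-d/2}$. By (7.1) and (7.4),
$$\Big\|\int\varphi_r(m_t-1)\Big\|_q+\Big\|\int\varphi_r\Xi_t\Big\|_q\le Cq^{1/a}r^{-d/2}.$$

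Let $f$ be $\varphi_r$ or an entry of $\varphi_r(A-\bar A)$. On the event $\{\mathcal X\le r\}$, Lemma 6.1(a) and (2.2) give $|P_{u/2}f|\le C\Gamma_u$ for all $u\ge r^2$. Moreover
$$\int f(m_{2u}-m_u)=\int(m_{3u/2}-m_{u/2})\,P_{u/2}f .$$
Summing over $u=2^jr^2$, $j\ge0$, and using (7.4),
$$\Big\|1_{\{\mathcal X\le r\}}\int f(m-m_t)\Big\|_q\le Cq^{1/a}r^{-d/2}.$$
Finally, $mA-\bar A=(A-\bar A)m+\bar A(m-1)$. For $K\le r^{d/2}$ we have $\mathbb P[\mathcal X>r]\le2e^{-cr^d}\le2e^{-cK^a}$. Theorem B follows. $\square$

## 8. Sharpness

**The rate $t^{-1/2}$.** For Theorem A(i), take $A=I$ and data with nonzero first moment. For (ii), take the deterministic periodic field
$$A=I+\tfrac12\sin(2\pi x_1)\,(\mathbf e_1\otimes \mathbf e_2+\mathbf e_2\otimes \mathbf e_1).$$
Its adjoint is $L^*u=\Delta u+\partial_1\partial_2(u\sin2\pi y_1)$, so $m=1$. Solving the adjoint equation with initial value $y_2$ gives
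$$\int x_2\,P(t,x,y)\,dx=y_2+\frac{1-e^{-4\pi^2t}}{2\pi}\cos(2\pi y_1).$$
At $y=0$ this does not tend to $0$. So (ii) cannot hold with a rate $o(t^{-1/2})$.

**The exponent $d$.** Let $A=b(x)I$ with $b=1+\sum_z\epsilon_z\psi(\cdot-z)$. Here the $\epsilon_z\in\{0,1\}$ are independent fair coins. The functions $\psi(\cdot-z)$ form a smooth partition of unity, indexed by a fine lattice containing $\mathbb Z^d$, with supports of diameter less than $1$.

Choose $b_0\in\{1,2\}$ with $b_0I\ne\bar A$. The event that $b=b_0$ on $B_{KR}$ has probability at least $e^{-C(KR)^d}$. Take $v_0=R^{-d}e^{-|x|^2/R^2}$ and $t=KR^2$. On this event, (2.1) shows that
$$\sup_{|x|\le1}\Big|t^{d/2}P_tv_0(\sqrt t\,x)-(4b_0)^{-d/2}e^{-|x|^2/(4b_0)}\Big|\to0\qquad\text{as }K\to\infty,$$
uniformly in $R$. The limit is at positive distance from the multiples of $\Phi_1$.

Hence, for any $C$ and $\gamma>0$, (1.2) fails on this event once $K$ is a large enough constant. Every scale $\mathcal Y$ for which (1.2) holds therefore satisfies $\mathbb P[\mathcal Y>R]\ge e^{-C'R^d}$ for $R\ge1$.

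**The rate $r^{-d/2}$.** In the same example, $1/b$ is a stationary adjoint solution. By uniqueness of the invariant density [AFL, Section 5], $m=b^{-1}/\langle b^{-1}\rangle$. This is a local, monotone function of the coins. For nonzero $\varphi\ge0$, the variance of $\int\varphi_rm$ is therefore of order $r^{-d}$.

**The rate $R^{-\alpha}$.** Take $A=bI$ with $b$ smooth, periodic and nonconstant. Let $v_0=R^{-\alpha}(m-1)\varphi_R$, with $\varphi\ge0$ nonzero. This satisfies the hypotheses of (iii) with $M\le C$, and $c[v_0]-\int v_0\ge cR^{-\alpha}$ for large $R$.

## References

[AFL] S. Armstrong, B. Fehrman, J. Lin, *Green function and invariant measure estimates for nondivergence form elliptic homogenization*, arXiv:2211.13279, version dated November 29, 2025.

[AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *The additive structure of elliptic homogenization*, Invent. Math. 208 (2017).

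[AL] S. Armstrong, J. Lin, *Optimal quantitative estimates in stochastic homogenization for elliptic equations in nondivergence form*, Arch. Ration. Mech. Anal. 225 (2017).

[AS] S. Armstrong, C. Smart, *Quantitative stochastic homogenization of elliptic equations in nondivergence form*, Arch. Ration. Mech. Anal. 214 (2014); corrected version arXiv:1306.5340v5.

[DG] J.-D. Deuschel, X. Guo, *Quenched local central limit theorem for random walks in a time-dependent balanced random environment*, Probab. Theory Related Fields 182 (2022).

[E] L. Escauriaza, *Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form*, Comm. Partial Differential Equations 25 (2000).

[FS] E. Fabes, D. Stroock, *The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations*, Duke Math. J. 51 (1984).

[GO] A. Gloria, F. Otto, *The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations*, arXiv:1510.08290.

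[GST] X. Guo, T. Sprekeler, H. V. Tran, *Homogenization of non-divergence form operators in i.i.d. random environments*, arXiv:2512.04410.

[GT1] X. Guo, H. V. Tran, *Stochastic integrability of heat-kernel bounds for random walks in a balanced random environment*, Electron. J. Probab. 29 (2024), no. 194.

[GT2] X. Guo, H. V. Tran, *Optimal convergence rates in stochastic homogenization in a balanced random environment*, arXiv:2301.01267.

[HM] J. Huang, Y. Ma, *Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment*, arXiv:2609.38849.

[KS] N. V. Krylov, M. V. Safonov, *A certain property of solutions of parabolic equations with measurable coefficients*, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
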